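# All relations among the Stiefel–Whitney classes of Spin and Spin$^c$ manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we determine the ideal of polynomials in the Stiefel–Whitney classes that vanish on all closed Spin $n$-manifolds, and likewise for Spin$^c$. In particular, we find in every dimension the largest degree in which a dual Stiefel–Whitney class can be nonzero. The main step is to compute, for all $k$, the image of $X_*K(\mathbb Z/2,k)$ in the dual Steenrod algebra for $X=ko$, $ko\langle2\rangle$ and $ku$.

## 1. Introduction

Manifolds are smooth and closed, and (co)homology has $\mathbb F_2$ coefficients, unless stated otherwise. Spectra are localized at 2. We write $H=H\mathbb F_2$ and $K_k=K(\mathbb Z/2,k)$, with fundamental class $\iota_k$. Homology of $K_k$ is reduced. The Steenrod algebra is $A$, with antipode $\chi$, and $\alpha(m)$ is the number of ones in the binary expansion of $m$.

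### 1.1. Previous results

Let $I_n(G)\subset H^*(BG)$ be the ideal of classes that vanish on the stable normal bundle of every $n$-dimensional $G$-manifold. Brown and Peterson [BP] determined $I_n(O)$ and $I_n(SO)$. The Spin case involves Adams differentials for $ko_*(K_k)$. Wilson [W] found the relation $Sq^3v_{4m}=0$ on Wu classes in dimension $8m+2$; see also [LS]. Yang [Y] proved a Spin$^c$ analogue. To my knowledge, neither $I_n(\mathrm{Spin})$ nor $I_n(\mathrm{Spin}^c)$ has been determined in general.

The most studied part of the problem is to find
$$S(n)=\max\{c:\ \bar w_c(M)\ne0\text{ for some Spin manifold }M^n\}.$$
This gives the strongest nonimmersion theorem for Spin manifolds that Stiefel–Whitney classes can detect. The unoriented analogue is Massey's $n-\alpha(n)$ [M], and the oriented analogue is due to Papastavridis [P]. For Spin, the best previous results are as follows.

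* Davis and Wilson [DW], prompted by a question of Hopkins, proved $S(8m+b)\le 8m-\alpha(m)$ for $0\le b\le7$, with an improvement for $b=0$. They gave values for $n\le23$ and $n=32,33$.
* Davis [D1] computed $ko_*(K_2)$ and deduced that $\bar w_{n-2}$ can be nonzero, for $n>2$, exactly when $n$ is a power of two that is at least 8.
* Davis [D2] proved $S(8m+b)\ge8m-2\alpha(m)$, with an improvement by one in certain congruence classes. His upper and lower bounds meet for $n\le24$ and for $n=2^e+d$ with $d\in\{0,1,4,5,6,7\}$. In general the gap is unbounded.

### 1.2. New results

Define $S^c(n)$ in the same way using Spin$^c$ manifolds.

**Theorem A.** *For $m\ge1$,*
$$S(8m+b)=8m-\alpha(m)-\delta(m,b)\qquad(0\le b\le7),$$
$$S^c(4m+b)=4m-\alpha(m)-\delta(m,b)\qquad(0\le b\le3),$$
*where*
$$\delta(m,b)=\begin{cases}2& b\le1\text{ and the odd part of $m$ is }3\bmod4,\\ 1& b\le1\text{ and the odd part of $m$ is }1\bmod4,\\ 1& b\in\{2,3\}\text{ and $m$ is odd},\\ 0&\text{otherwise.}\end{cases}$$

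To describe all relations, let $P=\mathbb F_2[x_0,x_1,\dots]$, where $x_i$ has *dimension* $2^i$ and *length* 1. Elements of $P$ are always taken homogeneous in both gradings. Pair the Milnor basis element $Sq(r_1,r_2,\dots)$ with $F\in P$ by taking the coefficient of $x_1^{r_1}x_2^{r_2}\cdots$ in $F|_{x_0=1}$.

We have $Sq(r_1,r_2,\dots)\iota_k=0$ when $\sum r_i>k$. So each $z\in H_n(K_k)$ determines a unique $q(z)\in P$, of dimension $n$ and length $k$, such that
$$\langle\theta,q(z)\rangle=\langle\theta\iota_k,z\rangle\qquad(\theta\in A).$$

Put $E=\Sigma^{-2}ko\langle2\rangle$. For $X=H,ku,ko,E$, let $u_X:X\to H$ be the bottom cohomology class, and define
$$R_X=\bigoplus_{n,k}q\big(\operatorname{im}(X_n(K_k)\to H_n(K_k))\big)\subset P.$$
Set
$$B=\mathbb F_2[x_1^4,x_2^2,x_3,x_4,\dots],\qquad C=\mathbb F_2[x_1^2,x_2^2,x_3,x_4,\dots],$$
$$J=B[x_0]\{x_0^2,\ x_1,\ x_1^2,\ x_1^3+x_0^2x_2,\ x_1^4+x_0^2x_1x_2\}.$$
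Call a monomial $f=x_1^{r_1}x_2^{r_2}\cdots$ **good** if $f=1$, or if $r_j,r_{j+1},r_{j+2}$ are all even, where $j$ is the lowest index with $r_j>0$.

**Theorem B.** *We have $R_H=P$, and:*

1. *$R_{ku}$ has as a basis the monomials $x_0^bf$, with $f\in C$, such that $f$ is good or $b\ge2$.*
2. *$R_{ko}$ has as a basis the monomials $x_0^bf$, with $f\in B$, such that $f$ is good, or $b\ge2$ and $r_3$ is even, or $b\ge4$.*
3. *$R_E$ is the direct sum of $J$ and the span of the following monomials: $f$ and $x_0f$ for good $f\in B$; and $x_1x_2f$ and $x_0x_1x_2f$ for $f\in B$ with $r_3$ even.*

By Anderson, Brown and Peterson ([ABP]; see also [S2]) there are splittings
$$MG\simeq\bigvee_i\Sigma^{d_i}X_i,$$
with $X_i\in\{ko,E,H\}$ for $G=\mathrm{Spin}$ and $X_i\in\{ku,H\}$ for $G=\mathrm{Spin}^c$. The bottom summand is $ko$, respectively $ku$. Let $U$ be the Thom class and $U_i$ the bottom class of the $i$th summand. The $U_i$ generate $H^*MG$ over $A$.

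**Theorem C.** *Let $G$ be $\mathrm{Spin}$ or $\mathrm{Spin}^c$, let $c\in H^*BG$ be homogeneous, and write $cU=\sum_i\chi(\theta_i)U_i$. Then $c\in I_n(G)$ if and only if each $\theta_i$ pairs to zero with the elements of dimension $n-d_i$ listed for $R_{X_i}$ in Theorem B.*

**Corollary D.** *For $m\ge1$, the class $Sq^3v_{4m}$ vanishes on all Spin $n$-manifolds if and only if $n\le8m+3$.*

The reduction of such questions to Eilenberg–Mac Lane spaces goes back to [BP] and [W]. There are two new ingredients. Section 3 constructs manifolds by a fibrewise bordism version of Cartan's divided square. Section 4 produces all the required relations from one iterated power operation on $ko\langle1\rangle$. We do not use the computations of [D1], [D2] or [DW], and we do not compute the full groups $ko_*(K_k)$.

### 1.3. A correction in dimension 12

Theorem A gives $S(12)=7$, whereas [DW] and [D2] state $S(12)=6$. It agrees with their other exact values. The chart for $K_5$ in [DW] has two filtration-zero classes in dimension 12, and the differential established there removes only one. Here is an independent check by an explicit manifold.

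On $\mathbb RP^8\times\mathbb RP^4\times\mathbb RP^2$, let $\lambda_I$ be the line bundle with $w_1=t_I=\sum_{i\in I}t_i$. Let $Z^{11}$ be the zero set of a transverse section of $\lambda_{13}\oplus\lambda_{23}\oplus\lambda_{123}$. Let $M^{12}$ be the circle bundle $S(\lambda_{12}\oplus\mathbb R)$ over $Z$. Its stable normal bundle is
$$\sum_{I\ne\emptyset}\lambda_I-2(5\lambda_1+3\lambda_2+2\lambda_3+\lambda_{12}).$$
The bundle in parentheses is orientable. The first sum has total class $1+d_4+d_6+d_7$, where the $d_i$ are the Dickson invariants. Hence $M$ is Spin and
$$\bar w_7(M)=d_7=\prod_It_I=\sum_{\sigma\in\Sigma_3}t_{\sigma1}^4t_{\sigma2}^2t_{\sigma3}.$$
The value of $d_7t_1t_2t_3t_{12}$ on $[Z]$ equals that of $d_7^2=t_1^8t_2^4t_3^2$ on the product of projective spaces, which is 1. Since $M\to Z$ has a section, $\bar w_7(M)\ne0$.

## 2. Primary information

The Cartan formula shows that $q$ is multiplicative for the cup product maps $K_k\wedge K_l\to K_{k+l}$. Since $q[\mathbb RP^{2^i}]=x_i$, we have $R_H=P$.

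Let $A$ act on homology on the right, by $\langle a,z\theta\rangle=\langle\theta a,z\rangle$. The kernel of $q$ is the annihilator of $A\iota_k$, so the action descends to $P$. The total square acts as the ring homomorphism
$$x_0Sq=x_0,\qquad x_iSq=x_i+x_{i-1}\quad(i\ge1).$$
With $\partial_i=\partial/\partial x_i$, the Milnor primitives act by $FQ_0=x_0\partial_1F$ and $FQ_1=x_0\partial_2F$.

Let $V$ be the ring endomorphism with $Vx_0=0$ and $Vx_i=x_{i-1}$. If $\dim F=2s$, then $VF=FSq^s$. Thus
$$\langle\theta,Vq(z)\rangle=\langle(\theta\iota_k)^2,z\rangle.\tag{1}$$

**Lemma 2.1.**

* (a) *$R_{ko}\subset R_{ku}\subset R_E$. The first two are rings containing $x_0$, and $R_E$ is an $R_{ko}$-module.*
* (b) *$x_0^2C[x_0]\subset R_{ku}\subset C[x_0]$.*
* (c) *$x_0^4B[x_0]\subset R_{ku}Sq^2\subset R_{ko}\subset B[x_0]$.*
* (d) *$J\subset R_E\subset\{F:FSq^2Sq^1=0\}=J\oplus B\{1,x_0,x_1x_2,x_0x_1x_2\}$.*

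*Proof.* For (a), use products, the circle, complexification $ko\to ku$, and realification $ku\simeq\Sigma^{-2}ku\langle2\rangle\to E$. The last map is onto on $\pi_0$.

A self-map $\theta$ of $H$ acts on homology by $z\mapsto z\chi(\theta)$. So $\theta u_X=0$ implies $R_X\chi(\theta)=0$. Similarly, a map $X\to\Sigma^dX'$ that pulls $u_{X'}$ back to $\theta u_X$ gives $R_X\chi(\theta)\subset R_{X'}$. Apply these observations to the presentations [S1]
$$H^*ku=A/A(Q_0,Q_1),\qquad H^*ko=A/A(Sq^1,Sq^2),\qquad H^*E=A/ASq^3,$$
and to the following maps:

* the composite of Bocksteins $H\to\Sigma H\mathbb Z\to\Sigma^4ku$, with $\theta=Q_1Q_0$;
* the map $ku\to\Sigma^2ko$ in Wood's cofibre sequence, with $\theta=Sq^2$;
* the connecting map $H\to\Sigma^2E$ for $ko\langle2\rangle\to ko\langle1\rangle\to\Sigma H$, with $\theta=Sq^2$.

The operations $Sq^1$ and $Sq^2$ are $B[x_0]$-linear. On a $B[x_0]$-basis of $P$ they give:

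| $F$ | $1$ | $x_1$ | $x_1^2$ | $x_1^3$ | $x_2$ | $x_1x_2$ | $x_1^2x_2$ | $x_1^3x_2$ |
|---|---|---|---|---|---|---|---|---|
| $FSq^2$ | $0$ | $0$ | $x_0^2$ | $x_0^2x_1$ | $x_1$ | $x_1^2$ | $x_1^3+x_0^2x_2$ | $x_1^4+x_0^2x_1x_2$ |
| $FSq^2Sq^1$ | $0$ | $0$ | $0$ | $x_0^3$ | $x_0$ | $0$ | $x_0x_1^2$ | $x_0^3x_2$ |

Statements (b)–(d) follow from this table and the formulas for $Q_0$ and $Q_1$. ∎

By the splittings of $MG$, the elements of $R_{ko}$ are exactly the classes $q(x_*[M])$ with $M$ Spin and $x:M\to K_k$. The same holds for $R_{ku}$ and Spin$^c$.

Let $\Theta=Sq(3,1)$ be the top class of $A(1)$. The composite $H\to\Sigma^4ku\to\Sigma^6ko$ also shows that every homology class of the form $z\Theta$, in any space, is represented by a Spin manifold.

## 3. Constructing manifolds

Write $p_!$ for the Gysin map in mod 2 cohomology.

**Lemma 3.1.** *Let $p:N^{m+d}\to M^m$ be a map of Spin manifolds, where $d>0$ and $4\mid d$. Let $x\in H^k(N)$ with $k\geq 1$. Then there are a Spin manifold $N'$ of dimension $m+2d$, a map $p':N'\to M$ and a class $x'\in H^k(N')$ such that*
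$$p'_!\big((\theta x')^2\big)=(p_!\theta x)^2\qquad\text{for all }\theta\in A.$$
*The same holds for Spin$^c$ manifolds when $d>0$ is even.*

*Proof.* Remove an invariant open tubular neighbourhood of the diagonal from $N\times N$. Call the result $\tilde Y$, and let $\pi:\tilde Y\to Y$ be the quotient by the free involution. Let $\lambda$ be the associated line bundle.

Because the action is free, $p\times p:\tilde Y\to M\times M$ is equivariantly homotopic to a map transverse to the diagonal, also on the boundary. Let $\tilde Z$ be the preimage of the diagonal and let $Z=\tilde Z/C_2$. This is a compact manifold with boundary, of dimension $m+2d$, with a map $p':Z\to M$.

The normal bundle of $Z$ in $Y$ is $p'^*TM\otimes\lambda$, and $TY=\pi_*\mathrm{pr}_1^*TN$. On $\tilde Z$ we have $p\,\mathrm{pr}_1\simeq p'\pi$. Therefore, in $KO(Z)$,
$$TZ=p'^*TM+d(1+\lambda)+\pi_*\mathrm{pr}_1^*(TN-p^*TM-d).$$
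Transfers preserve rank-zero Spin and Spin$^c$ virtual bundles, because $B\mathrm{Spin}\to BO$ and $B\mathrm{Spin}^c\to BO$ are infinite loop maps. The bundle $d\lambda$ is Spin if $4\mid d$, and complex if $d$ is even. So $Z$ has the required structure.

Model $K_k$ by a topological $\mathbb F_2$-vector space. The map $\{n,n'\}\mapsto x(n)+x(n')$ vanishes on the diagonal $\Delta$ of the symmetric square. It therefore defines
$$\tilde x\in H^k(SP^2N,\Delta)=H^k(Y,\partial Y).$$
Put $a=\theta x$ and $\tilde a=\theta\tilde x$. The image of $\tilde a$ in $H^*Y$ is the transfer of $a\times1$. The image of $\pi^*\tilde a\in H^*(N\times N,\Delta)$ in $H^*(N\times N)$ is $a\times1+1\times a$.

Let $\delta_M$ be the class dual to the diagonal of $M\times M$. For $w\in H^*M$, the projection formula gives
$$\begin{aligned}\langle\tilde a^2p'^*w,[Z,\partial Z]\rangle&=\langle(a\,p^*w\times1)\,\pi^*\tilde a,[\tilde Z,\partial\tilde Z]\rangle\\&=\langle(a\,p^*w\times1)(a\times1+1\times a)(p\times p)^*\delta_M,[N\times N]\rangle\\&=\langle w\,(p_!(a^2)\,p_!(1)+(p_!a)^2),[M]\rangle.\end{aligned}$$
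Here $p_!(1)=0$ since $d>0$. Take $N'$ to be the double of $Z$, extend $p'$ by folding, and extend $\tilde x$ by zero. ∎

Taking $M$ to be a point and using (1) gives the following.

**Corollary 3.2.** *An element of $R_{ko}$ of positive dimension divisible by 4 lies in $VR_{ko}$. An element of $R_{ku}$ of positive even dimension lies in $VR_{ku}$.*

We need one specific manifold, $\Gamma=G_2/SO(4)$, which also appears in [D2]. By [BH, §17] it is a Spin 8-manifold with
$$H^*\Gamma=\mathbb F_2[u,v]/(u^3+v^2,\ u^2v).$$
Here $u=w_2(\gamma)$ for the canonical oriented 4-plane bundle $\gamma$, and $v=Sq^1u$. In particular $u^4=uv^2\ne0$.

The pair $(\Gamma,u)$ gives a nonzero element of $R_{ko}$ of dimension 8 and length 2, which must be $x_2^2$. Corollary 3.2 then gives every $x_i^2$ with $i\geq2$, since each is the only monomial of its bidegree.

Capping the $ko$-fundamental class with $\gamma-4\in ko\langle2\rangle^0(\Gamma)$ gives a class in $E_6(\Gamma)$. Its image in homology is $u\cap[\Gamma]$, on which $(Sq^1u)^2$ is nonzero. Hence
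$$x_i^2\in R_{ko}\quad(i\ge2),\qquad x_1x_2\in R_E.\tag{2}$$

**Lemma 3.3.** *For every monomial $g\in B$, we have $x_0^2g\in V^2R_{ko}$ and $x_0x_1g\in VR_E$.*

*Proof.* For $g=1$ this follows from (2). Otherwise let $\dim g=8l>0$, and choose $y\in H_{8l+6}(K_k)$ with $q(y)=x_1x_2g$.

Let $M^m$ be a Spin manifold and let $w\in H^4(M)$. Represent
$$\big((w\cap[M])\times y\big)\Theta\in H_{m+8l-4}(M\times K_k)$$
by a Spin manifold $(p,x):N\to M\times K_k$. Positive-degree elements of $A(1)$ annihilate $[M]$. So, writing the coproduct of $\Theta$ as $\sum\Theta'\otimes\Theta''$, we have
$$p_!\theta x=\sum\langle\theta,q(y)\Theta''\rangle\,\chi(\Theta')w.$$
The terms of the coproduct in bidegrees $(2,4)$ and $(3,3)$ are
$$Sq^2\otimes Q_0Q_1\qquad\text{and}\qquad Sq^3\otimes Q_1+Q_1\otimes Sq^3.$$
Also $q(y)Q_0Q_1=x_0^2g$ and $q(y)Q_1=q(y)Sq^3=x_0x_1g$, while $\chi(Sq^3)+Q_1=Sq^3$. Thus
$$p_!\theta x=\begin{cases}\langle\theta,x_0^2g\rangle\,Sq^2w&\text{if }|\theta x|=8l+2,\\ \langle\theta,x_0x_1g\rangle\,Sq^3w&\text{if }|\theta x|=8l+3.\end{cases}$$

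By (2) there is a Spin 16-manifold $\Gamma'$ with a class $u'\in H^2(\Gamma')$ such that $u'^8[\Gamma']=1$. Take $M=\Gamma\times\Gamma'$ and $w=uu'$, so that $(Sq^2w)^4=u^4u'^8$. Apply Lemma 3.1 twice, starting with $d=8l-4$. We obtain $(N'',x'')$ with
$$(\theta x'')^4[N'']=\langle\theta,x_0^2g\rangle.$$
By (1), this proves the first claim.

Next take $M=\Gamma\times\Gamma$ and $w=u_1u_2$, so that $u_1(Sq^3w)^2=u_1v_1^2u_2^4\ne0$. One application of Lemma 3.1 gives
$$\langle(\theta x')^2,p'^*u_1\cap[N']\rangle=\langle\theta,x_0x_1g\rangle.$$
The class $p'^*u_1\cap[N']$ comes from $E$-homology, since $u_1$ is $w_2$ of an oriented bundle. This proves the second claim. ∎

## 4. The relations

For a cohomology class $a$ of degree $s+1$, where $4\mid s$, put
$$Ta=Sq^sa+Sq^{s-1}Sq^1a\in H^{2s+1}.$$

**Theorem 4.1.** *Let $X$ be a space and $w\in H^{4l}(X)$, with $l\ge1$. For every $j\ge0$, the class $T^jQ_1Sq^2w$ vanishes on the image of $E_*(X)\to H_*(X)$.*

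We will lift these classes to $ko\langle1\rangle$-cohomology and then use the $K$-acyclicity of $K_{4l}$.

### 4.1. Notation

In this section $\otimes$ and the dual $(-)^\vee$ are taken over $ko$. Put $h_*N=\pi_*(H\otimes N)$, so that $h_*(ko\wedge Y)=H_*Y$ for a spectrum $Y$. Write $L_i=ko\langle i\rangle$. For $i=1,2$, let $\ell_i:L_i\to\Sigma^iH$ be the bottom class.

There is a finite spectrum $A_1$ whose cohomology is free of rank one over $A(1)$ [DM], so $H\simeq ko\wedge A_1$. We also have
$$L_1\simeq ko\wedge(S^1\cup_2e^2\cup_\eta e^4).$$
Indeed, the generator of $\pi_1L_1$ extends over this complex, and the resulting module map is a cohomology isomorphism because $H^*L_1=\Sigma A/ASq^2$ [S1].

Thus $L_1$ and $L_2$ are finite $ko$-modules. Each is rationally $\Sigma^4ko$, and $KO\otimes L_i\simeq KO$.

Multiplication lifts uniquely to $L_1\otimes L_1\to L_2$, and it multiplies bottom classes. Multiplication by 2 lifts uniquely to a map $\mu:L_1\to L_2$, which restricts to 2 on $L_2$. The identity $w_2(2\xi)=w_1(\xi)^2$ shows that
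$$\ell_2\mu=Sq^1\ell_1.\tag{3}$$

**Lemma 4.2.** *Let $N$ be a finite $ko$-module with cells in dimensions at most $n$, and suppose $\pi_n(H\mathbb Q\otimes N)=0$. Then $\pi_iN\to\pi_i(KO\otimes N)$ is an isomorphism for $i\ge n-4$.*

*Proof.* The cofibre is $(\tau_{\le-4}KO)\otimes N$. Its homotopy vanishes above degree $n-4$, and in that degree it is $\pi_n(H\mathbb Z\otimes N)$. This top homology group is torsion-free and rationally zero. ∎

### 4.2. A power operation

**Proposition 4.3.** *Let $X$ be a space, let $s>0$ be divisible by 4, and let $\omega\in L_1^s(X)$. Suppose that either*

* (i) *$\omega$ lifts to the submodule $\Sigma ko/2=ko\wedge(S^1\cup_2e^2)$ of $L_1$, or*
* (ii) *$8\mid s$ and $\mu\omega=\zeta^2$ for some $\zeta\in L_1^{s/2}(X)$.*

*Then there is $\omega'\in L_1^{2s}(X)$ with $\ell_1\omega'=T\ell_1\omega$ and $\mu\omega'=\omega^2$.*

*Proof.* Put $a=\ell_1\omega$. Since $\mu$ restricts to 2 on the fibre of $\ell_1$, there is a cofibre sequence
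$$L_1\xrightarrow{(\ell_1,\mu)}\Sigma H\vee L_2\longrightarrow L_2/2.\tag{4}$$
We must show that $(Ta,\omega^2)$ maps to zero in $(L_2/2)^{2s}(X)$.

**Step 1: a universal example.** Let $\mathcal O=F(X_+,ko)$, a commutative $ko$-algebra, and let $W=\Sigma^{-s}L_1^\vee$. The class $\omega$ is a module map $W\to\mathcal O$. It induces
$$\varphi:D_2W=(W\otimes W)_{hC_2}\to\mathcal O.$$
Put $t=-2s-8$ and $\mathcal D=\Sigma^{-t}D_2W$, a connective module. We obtain maps
$$\varphi_*:\pi_8(L\otimes\mathcal D)\to L^{2s}(X),$$
natural in the $ko$-module $L$.

We have $W=ko\wedge W_0$, where $H_*W_0$ has basis $c_0,c_2,c_3$, with $|c_i|=i-s-4$ and $c_3Sq^1=c_2$. The classes $c_3$ and $c_2$ map to $a$ and $Sq^1a$.

The homology of $D_2W_0$ has as a basis the products of distinct $c_i$ and the classes $e_rc_i^2=Q^{|c_i|+r}c_i$ for $r\geq0$. If $c_i$ maps to $b\in H^*X$, then $e_rc_i^2$ maps to $Sq^{|b|-r}b$; see [BMMS]. In particular,
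$$h_0\mathcal D=\mathbb F_2\{e_0c_0^2\},\qquad h_4\mathcal D=\mathbb F_2\{e_4c_0^2,\ e_0c_2^2\}.$$

The class $z=e_1c_3^2+e_3c_2^2\in h_7\mathcal D$ maps to $Ta$. The square of the canonical element of $\pi_{-s}(L_1\otimes W)$ gives $\sigma\in\pi_8(L_2\otimes\mathcal D)$, with $\varphi_*\sigma=\omega^2$ and $\ell_2\sigma=e_0c_3^2$. Let
$$o\in\pi_8(L_2/2\otimes\mathcal D)$$
be the image of $(z,\sigma)$ under (4). It remains to prove $\varphi_*o=0$.

The Nishida relations read
$$(Q^rc)Sq^1=(r-1)Q^{r-1}c,\qquad(Q^rc)Sq^2=\tbinom{r-2}2Q^{r-2}c+Q^{r-1}(cSq^1).$$
Since $|c_i|\equiv i\bmod 4$, they give
$$zSq^2=0,\qquad zSq^1=e_0c_3^2,\qquad(e_0c_3^2)Sq^2=e_0c_2^2.\tag{5}$$

The first $k$-invariant of $L_1$ is $Sq^2$, so $z$ lifts to $\pi_8(\tau_{\le2}L_1\otimes\mathcal D)$. By (3) and (5), $\mu$ takes the lift to $\ell_2\sigma$. The cofibre of $\tau_{\le2}L_1\to\Sigma H\vee\tau_{\le2}L_2$ is $\tau_{\le3}(L_2/2)$, so $o$ vanishes in this truncation. Hence $o$ comes from $\pi_8(L_4/2\otimes\mathcal D)$.

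**Step 2: the possible values of $o$.** In degrees at most 8, the module $L_4/2$ has homotopy $\mathbb Z/2$ in degrees 4 and 8, and no other. So for connective $N$ there is an exact sequence
$$h_0N\to\pi_8(L_4/2\otimes N)\to h_4N\to0.\tag{6}$$
Whenever $h_0N$ maps to zero in $\pi_8(L_2/2\otimes N)$, we obtain a natural homomorphism
$$\kappa:h_4N\to\pi_8(L_2/2\otimes N).$$

This applies to $N=\mathcal D$, as follows. By Lemma 4.2, the bottom cell $c_0$ generates $\pi_{-s-4}(KO\otimes W)=\pi_{-4}KO$. Thus
$$c_0\otimes c_0\text{ maps to 4 times a generator of }\pi_t(KO\otimes W\otimes W)=\pi_{-8}KO.\tag{7}$$
The cells of $W\otimes W$ have dimension at most $-2s-2$, so
$$\pi_{-2s}(L_2\otimes W\otimes W)\cong\pi_{-2s}(KO\otimes W\otimes W).$$
If $\beta\in\pi_8L_2$ is the Bott class, then $\beta\otimes c_0\otimes c_0$ is therefore divisible by 2. Its mod 2 reduction gives the image of the generator of $h_0\mathcal D$, which consequently vanishes.

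Suppose $N=ko\wedge Y$ and $\kappa$ is defined. Then
$$\kappa\big(H_6(Y)Sq^2\big)=0,\qquad\kappa\big(H_7(Y)Sq^2Sq^1\big)=0.\tag{8}$$
For the first identity, multiplication by $\eta$ from $\pi_3(ko/2)$ to $\pi_4(ko/2)$ is nonzero. So the first $k$-invariant of $\tau_{\ge3}(L_2/2)$ is $Sq^2$, and the classes in question are boundaries. The second identity follows in the same way from the map $L_2\to L_2/2$. The first $k$-invariant of $L_2$ reduces to $Sq^3$, and $\chi(Sq^3)=Sq^2Sq^1$.

By (5) and (8), $\kappa(e_0c_2^2)=0$. So $o$ is either $0$ or $\kappa(e_4c_0^2)$. It suffices to show
$$\varphi_*\kappa(e_4c_0^2)=0.\tag{9}$$

**Step 3: case (i).** Here the bottom cell $\Sigma^{-s-4}ko\to W$ maps to zero in $\mathcal O$. Thus $\varphi$ is null on $D_2(\Sigma^{-s-4}ko)$. By the surjectivity in (6), the class $\kappa(e_4c_0^2)$ comes from this extended power. This proves (9).

**Step 4: case (ii).** Put $W'=\Sigma^{-s}L_2^\vee$ and $Z=\Sigma^{-s/2}L_1^\vee$. Dualizing $\mu$ and the product gives maps $W'\to W$ and $W'\to Z\otimes Z$. By hypothesis, the two resulting maps $W'\to\mathcal O$ are homotopic. So the restriction of $\varphi$ to $D_2W'$ factors as
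$$D_2W'\to(Z^{\otimes4})_{hC_2}\to(Z^{\otimes4})_{h\Sigma_4}\to\mathcal O,$$
where $C_2\subset\Sigma_4$ is generated by $(13)(24)$.

Lemma 4.2 applies to both $W'\otimes W'$ and $Z^{\otimes4}$, with $n=t+4$. The map between them becomes an equivalence after tensoring with $KO$. We therefore have a $C_2$-equivariant equivalence
$$\tau_{\ge t}(W'\otimes W')\simeq\tau_{\ge t}(Z^{\otimes4}),$$
and $\Sigma_4$-equivariant equivalences
$$\tau_{\ge t}(Z^{\otimes4})\simeq\tau_{\ge t}\big(KO\wedge(S^{-s/2})^{\wedge4}\big)\simeq\Sigma^tko.$$
The action on the last term is trivial. This uses the Atiyah–Bott–Shapiro Thom isomorphism over $B\Sigma_4$: since $4\mid s/2$, the sum of $s/2$ copies of the permutation representation is Spin.

Taking homotopy orbits gives a map
$$\psi:ko\wedge BC_{2+}\to\Sigma^{-t}D_2W'\to\mathcal D$$
whose composite with $\varphi$ factors through $ko\wedge B\Sigma_{4+}$.

The underlying map $\Sigma^tko\to W\otimes W$ is an isomorphism on $\pi_t$. This follows from (7), because $\mu\otimes\mu$ becomes multiplication by 4 over $KO$. Let $b_i$ generate $H_iBC_2$. Projecting $H\otimes W\otimes W$ to its bottom homotopy group shows that
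$$\psi_*b_4\equiv e_4c_0^2\pmod{e_0c_2^2}.$$
The map $\kappa$ is defined for the reduced summands $ko\wedge BC_2$ and $ko\wedge B\Sigma_4$, since their $h_0$ vanishes. So it suffices to show that $\kappa$ kills the image of $b_4$ in $H_4B\Sigma_4$.

The inclusion of $C_2$ factors diagonally through $\langle(13),(24)\rangle\cong C_2^2$, sending $b_4$ to $\sum_i b_i\times b_{4-i}$. Conjugation in $\Sigma_4$ interchanges the two factors. So in $H_4B\Sigma_4$ only the image of $b_2\times b_2$ remains. Finally,
$$(b_2\times b_4)Sq^2=b_2\times b_2+b_1\times b_3,\qquad(b_4\times b_3)Sq^2Sq^1=b_1\times b_3.$$
By (8), $\kappa$ kills that image. This proves (9). ∎

### 4.3. Proof of Theorem 4.1

By naturality we may take $X=K_{4l}$ and $w=\iota_{4l}$.

Collapse $A_1$ to its top two cells. This gives a map $H\to\Sigma^5ko/2$ under which the bottom class pulls back to $Sq^2Sq^3=Q_1Sq^2$. Hence there is $\omega_0\in L_1^{4l+4}(X)$ that satisfies (i) and has $\ell_1\omega_0=Q_1Sq^2w$.

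The output of Proposition 4.3 always satisfies (ii). Iterating, we obtain $\omega\in L_1^s(X)$ with $\ell_1\omega=T^jQ_1Sq^2w$, where $s=2^j(4l+4)$.

Let $z\in E_{s+1}(X)=(L_2)_{s+3}(X)$. We must show that the pairing
$$\langle\omega,z\rangle\in\pi_3(L_1\otimes L_2)=\mathbb Z/2$$
is zero.

The product $L_1\otimes L_2\to KO$ lifts to $L_4$, and so defines a class in $H^4(L_1\otimes L_2;\mathbb Z)$. This class is nonzero, since over $\mathbb RP^\infty$ the product
$$(\lambda-1)\cdot2(\lambda-1)=-4(\lambda-1)$$
has $w_4\ne0$. The spectrum $L_1\otimes L_2$ is 2-connected and rationally 7-connected. By universal coefficients, the class is therefore the integral Bockstein of the bottom class. Consequently the product induces an injection
$$\mathbb Z/2=\pi_3(L_1\otimes L_2)\cong\pi_4(L_1\otimes L_2;\mathbb Q/\mathbb Z)\hookrightarrow\pi_4(KO;\mathbb Q/\mathbb Z).$$

Since $X$ is rationally acyclic, $z$ is the Bockstein of a class $\hat z\in(L_2)_{s+4}(X;\mathbb Q/\mathbb Z)$. The injection takes $\langle\omega,z\rangle$ to the pairing of $\omega$ with $\hat z$ in periodic $KO$-theory.

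By Anderson and Hodgkin [AH], $K_k$ is $KU$-acyclic for $k\ge2$. It is then $KO$-acyclic too, by Wood's cofibre sequence and the nilpotence of $\eta$. So the pairing vanishes. ∎

## 5. Proof of Theorem B

**Proposition 5.1.** *If $F\in B$ and $x_0F\in R_E$, then every monomial of $F$ is good.*

*Proof.* The map $V^j$ is injective on the monomials it does not kill. So it is enough to prove $\partial_2V^jF=0$ for all $j\geq0$. This holds for $j=0$.

Suppose $j\ge1$ is minimal with $g=\partial_2V^jF\ne0$. Since $\partial_iV=V\partial_{i+1}$, we have $\partial_1V^iF=0$ for $i\le j$, and $\partial_0V^jF=0$. In particular $\dim g$ is even.

We may assume $4\mid\dim g$. This is automatic if $j=1$. If $j\ge2$, then by (2) we may multiply $F$ by $x_j^2$, which multiplies $g$ by $x_0^2$.

We may also assume $gSq^2\ne0$. If not, multiply $F$ by $x_{j+1}^2$. This replaces $g$ by $x_1^2g$, and $(x_1^2g)Sq^2=x_0^2g\ne0$. Neither change affects the minimality of $j$.

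Now
$$(x_0V^jF)Q_1Sq^2=x_0^2(gSq^2)$$
is nonzero, of positive dimension divisible by 4. Let $k$ be its length, and choose $w\in A\iota_k$ pairing nontrivially with it.

If $F'$ has dimension $2s$, with $4\mid s$ and $F'Sq^1=0$, then
$$(x_0F')(Sq^s+Sq^{s-1}Sq^1)=x_0VF',$$
because $Sq^{s-1}=Sq^1Sq^{s-2}$. Applying this $j$ times gives
$$\langle T^jQ_1Sq^2w,\ x_0F\rangle=\langle Q_1Sq^2w,\ x_0V^jF\rangle=1.$$
This contradicts Theorem 4.1. ∎

### 5.1. Only the listed elements occur

*The case of $E$.* By Lemma 2.1(d), an element of $R_E$ is congruent modulo $J$ to one of
$$F,\qquad x_0F,\qquad x_1x_2F,\qquad x_0x_1x_2F\qquad(F\in B).$$
These have dimensions $0,1,6,7$ modulo 8. In the first two cases $x_0F\in R_E$, and Proposition 5.1 applies.

In the last two cases $x_0^3x_1x_2F\in R_E$. Adding an element of $J$ gives $x_0x_1^4F\in R_E$. By Proposition 5.1, every monomial of $F$ has $r_3$ even.

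*The case of $ku$.* By Lemma 2.1(b), it suffices to consider $x_0F\in R_{ku}\subset R_E$ with $F\in C$. By homogeneity, $F\in B$ or $F\in x_1^2B$. In the first case apply Proposition 5.1. In the second, first multiply by $x_1^2=q[\mathbb CP^2]\in R_{ku}$, which does not change whether a monomial of $F$ is good.

*The case of $ko$.* By Lemma 2.1(c), it suffices to consider $x_0^bF\in R_{ko}$ with $F\in B$ and $b\le3$. If $b\le1$, apply Proposition 5.1. If $b=2$ or $3$, then $x_0^3x_1x_2F\in R_E$ by (2). As above, $r_3$ is then even in every monomial of $F$.

### 5.2. All the listed elements occur

*The case of $ku$.* It remains to realize each good $f\ne1$. We induct on its lowest index $j$.

We have $V^jf\in x_0^2C[x_0]\subset R_{ku}$. Applying Corollary 3.2 $j$ times gives $F\in R_{ku}$ with $V^jF=V^jf$. Every monomial of $F+f$ contains a variable of index less than $j$. By §5.1 and parity of the dimension, each is either divisible by $x_0^2$ or good with lowest index less than $j$. These monomials all lie in $R_{ku}$, so $f$ does too.

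*The case of $ko$.* Let $f\in B$ be good with lowest index $j$. We claim that $V^jf\in V^jR_{ko}$.

* If $j=1$, write $f=x_2^{2\epsilon}f'$, where $\epsilon\in\{0,1\}$ and the exponent of $x_2$ in $f'$ is divisible by 4. Then $Vf'\in x_0^4B[x_0]\subset R_{ko}$. Apply Corollary 3.2 and multiply by $x_2^{2\epsilon}$.
* If $j\ge2$, write $V^jf=x_0^{2a}x_1^{2b}\cdot x_0^2g$ with $g\in B$. Lemma 3.3 and multiplication by $x_2^{2a}x_3^{2b}$ show that this lies in $V^2R_{ko}$. Apply Corollary 3.2 another $j-2$ times.

The same induction as for $ku$ now shows $f\in R_{ko}$. Here $8\mid\dim f$, so any extra monomial divisible by $x_0$ is divisible by $x_0^8$.

If $f\in B$ has $r_3$ even, then $x_1^2f$ is good and so lies in $R_{ku}$. Hence
$$x_0^2f=(x_1^2f)Sq^2\in R_{ko}.$$
Together with Lemma 2.1(c), this realizes every listed monomial.

*The case of $E$.* Both $J$ and $R_{ko}$ lie in $R_E$. It remains to realize $x_1x_2f$ for $f\in B$ with $r_3$ even. Since $x_1^4,x_2^2\in R_{ko}$, we may assume $r_1=r_2=0$. Then $Vf\in B$, and Lemma 3.3 gives an element
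$$x_1x_2f+x_0F'\in R_E.$$
Here $F'Sq^2Sq^1=0$ and $\dim F'\equiv5\bmod8$. So $F'\in J$ by Lemma 2.1(d), and $x_1x_2f\in R_E$. ∎

## 6. Proofs of the geometric statements

**Proof of Theorem C.** Classes of degree greater than $n$ satisfy both conditions, so let $|c|=n-k$ with $k\geq0$. By Poincaré duality, $c\in I_n(G)$ if and only if $\langle c(\nu_M)x,[M]\rangle=0$ for all $M$ and all $x\in H^k(M)$. Equivalently, $cU\otimes\iota_k$ vanishes on
$$\pi_n(MG\wedge K_k)=\bigoplus_i(X_i)_{n-d_i}(K_k).$$
On spherical classes, $\chi(\theta_i)U_i\otimes\iota_k$ and $U_i\otimes\theta_i\iota_k$ take the same values. On the $i$th summand these values are the pairings of $\theta_i$ with $R_{X_i}$ in dimension $n-d_i$. Theorem B completes the proof. ∎

**Proof of Theorem A.** In the top degree, $\bar w_cx=\chi(Sq^c)x$. The operation $\chi(Sq^c)$ is the sum of all Milnor basis elements of degree $c$. It therefore pairs nontrivially with every monomial whose dimension minus length is $c$.

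Both $R_{ko}$ and $R_{ku}$ have monomial bases. So we must maximize $\dim f-\operatorname{length}f$ over the listed monomials $x_0^af$ of dimension $n$.

Let $e=8$ for Spin and $e=4$ for Spin$^c$, so that $n=em+b$. If $\dim f<em$, the value is at most
$$e(m-1)-\alpha(m-1)\le em-\alpha(m)-3.$$
It therefore suffices to show that the least allowed length with $\dim f=em$ is $\alpha(m)+\delta(m,b)$.

The unique shortest monomial of dimension $em$ is the squarefree one, $f_0$, of length $\alpha(m)$. Those of length $\alpha(m)+1$ are obtained by splitting one factor $x_r$ of $f_0$ into $x_{r-1}^2$. Let $x_i$ be the lowest variable in $f_0$.

* If $b\ge4$, or if $b\ge2$ and $m$ is even, then $f_0$ is allowed.
* If $b\in\{2,3\}$ and $m$ is odd, then $f_0$ is not allowed. The monomial obtained by splitting $x_i$ is allowed.
* If $b\le1$, then $f$ must be good, so $f_0$ is not allowed. A single splitting gives a good monomial exactly when it is applied to $x_i$ and $x_{i+1}\nmid f_0$. The latter condition says that the odd part of $m$ is $1\bmod4$. Otherwise, splitting both $x_i$ and $x_{i+1}$ gives an allowed monomial. ∎

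**Proof of Corollary D.** On a Spin manifold, $(Sq^3v_{4m})x=Sq^{4m}Sq^2Sq^1x$ in the top degree. So we ask when $Sq^{4m}Sq^2Sq^1$ annihilates $R_{ko}$ in dimension $n$.

Suppose $n\le8m+3$, and let $x_0^bf$ be a basis monomial with $fSq^{4m}\ne0$. Then $\dim f=8m$ and $b\le3$, so $r_3$ is even. Hence $fSq^{4m}=Vf\in C[x_0]$, which $Sq^2Sq^1$ annihilates.

In dimension $8m+4$,
$$(x_0^4x_1^{4m-4}x_3)Sq^{4m}Sq^2Sq^1=x_0^{4m+1}\ne0.$$
Multiplication by $x_0$ gives all higher dimensions. ∎
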